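\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{q}{Question}
\newtheorem*{Organisation}{Organisation}
\newtheorem*{notat}{Notation}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ha}{H}
\DeclareMathOperator{\PW}{PW}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\title[The endpoint Nehari theorem]{The endpoint Nehari theorem for Paley--Wiener spaces of curved domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded convex domain with $C^2$ boundary of positive curvature. Bampouras showed that for $p>4$ a Hankel operator in the Schatten class $S^p(\PW(\Omega))$ need not have a bounded symbol. We prove that a bounded symbol exists whenever the singular values are $O(k^{-1/4})$. Hence Nehari's theorem holds for $S^p$ exactly when $p\le4$. We also prove that the weak class $S^{4,\infty}$ is the largest symmetrically normed ideal for which it holds.
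\end{abstract}
\maketitle

\section{Introduction}
The Paley--Wiener space $\PW(\Omega)$ of an open convex set $\Omega\subset\R^n$ consists of those $f\in L^2(\R^n)$ for which $\widehat f(\xi)=\int f(z)e^{-2\pi iz\cdot\xi}dz$ vanishes off $\Omega$. A distribution $\widehat\phi$ on $2\Omega$ determines a Hankel operator on this space through
$$\widehat{\Ha_\phi f}(\xi)=\int_\Omega\widehat\phi(\xi+\eta)\widehat f(\eta)\,d\eta,\qquad\xi\in\Omega.$$
A bounded symbol of $\Ha_\phi$ is a function $\psi\in L^\infty(\R^n)$ with $\widehat\psi=\widehat\phi$ on $2\Omega$. Any such function satisfies $\|\Ha_\phi\|\le\|\psi\|_\infty$.

Every bounded Hankel operator has a bounded symbol when $\Omega$ is a half-line (Z. Nehari \cite{N}) or an interval (R. Rochberg \cite{R}). This is false for the disc, by O. F. Brevig and K.--M. Perfekt \cite{BrP}, and for every bounded convex set other than a polytope, by K. Bampouras \cite{B23}. The following problem goes back to \cite{BrP} and is the subject of \cite{B25}.

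\begin{q}
How fast must the singular values $s_1\ge s_2\ge\dots$ of a Hankel operator decay in order to guarantee a bounded symbol?
\end{q}

Let us say that Nehari's theorem holds for a class of operators on $\PW(\Omega)$ if each Hankel operator in the class has a bounded symbol. The main theorem of \cite{B25} is that it fails for $S^p$, $p>4$, once $n\ge2$ and $\partial\Omega$ has a $C^2$ piece of positive Gaussian curvature. It holds for $S^2$, as was shown for the ball by Bampouras and Perfekt \cite{BP}, and for all convex sets without lines by Bampouras \cite{B26}. We settle the remaining range $2<p\le4$, endpoint included, for domains that are curved everywhere. Let $S^{4,\infty}$ be the class of operators with $\|H\|_{4,\infty}=\sup_kk^{1/4}s_k(H)<\infty$.

\begin{theo}\label{main}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded convex domain whose boundary is $C^2$ with everywhere positive Gaussian curvature. Then every $\Ha_\phi\in S^{4,\infty}$ has a bounded symbol $\psi$ with
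$$\|\psi\|_\infty\le C(\Omega)\|\Ha_\phi\|_{4,\infty}.$$
In particular, Nehari's theorem holds for $S^p(\PW(\Omega))$ if and only if $p\le4$.
\end{theo}

The class $S^{4,\infty}$ cannot be enlarged. Recall that a symmetrically normed ideal $\mathcal I$ is an operator ideal with a complete norm such that $\|H\|\le\|H\|_{\mathcal I}$ and $\|H_1HH_2\|_{\mathcal I}\le\|H_1\|\|H\|_{\mathcal I}\|H_2\|$.

\begin{theo}\label{sharp}
Let $\Omega\subset\R^n$, $n\ge2$, be a convex domain whose boundary has an open $C^2$ piece of positive Gaussian curvature. If Nehari's theorem holds for a symmetrically normed ideal $\mathcal I$, then $\mathcal I\subset S^{4,\infty}$.
\end{theo}

Theorem \ref{main} uses curvature at every boundary point. We do not decide whether Nehari's theorem holds for $S^4$ on an arbitrary convex set.

By duality, Theorem \ref{main} is an estimate for the wave packets of an integrable function with spectrum in $2\Omega$. The exponent comes from two square roots: $M$ distinct tubes fill at least $M^{1/2}$ times the volume of one, and overlapping packets are orthogonal. To use orthogonality we must discard the set where the function is large. We do so with outer functions on lines, a device familiar in one variable from \cite{MPS}. A planar predecessor of the resulting Bessel inequalities is Yudin's version of Paley's theorem \cite{Y}. The one deep result that we quote is the decoupling theorem for the paraboloid \cite{BD}.

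\begin{Organisation}
Section \ref{s2} proves a weighted Bessel inequality with a small power loss. Section \ref{s3} removes the loss outside an exceptional set. Section \ref{s4} combines this with the geometry of tubes, and Section \ref{s5} proves the two theorems.
\end{Organisation}

\begin{notat}
We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ for $a\lesssim b\lesssim a$. In Sections \ref{s2}--\ref{s4} constants depend only on the dimension and on the exponents involved. We put $\langle z\rangle=1+|z|$ and write $|E|$ for Lebesgue measure. A dyadic number is an element of $2^{\mathbb Z}$, and Fourier multipliers are identified with their symbols.
\end{notat}

\section{Definitions and a weighted Bessel inequality}\label{s2}
Let $n=d+1$, $z=(x,t)$ and $\xi=(\xi',\xi_n)$. We call $h\in C^2(\R^d)$ admissible if its Hessian is everywhere within $\epsilon_0$ of a fixed symmetric matrix with eigenvalues in $[1,2]$. The dimensional constant $\epsilon_0\le1/2$ will be chosen in the proof of Lemma \ref{lin}. For admissible $h$ and $v\in\R^d$ put
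$$\delta_v(\xi)=\xi_n+v\cdot\xi'+h(v),\qquad\zeta_v(\xi)=\xi'+\nabla h(v),\qquad\Gamma=\bigcap_v\{\delta_v\ge0\}.$$
Let $\A_h$ be the space of bounded functions with spectrum in $\Gamma$. A bounded $f$ lies in $\A_h$ exactly when, for every $v$ and almost every $x$,
$$f_{x,v}(t)=e^{2\pi ith(v)}f(x+tv,t)$$
belongs to $H^\infty$ of the upper half-plane.

Two operations preserve this setting. \emph{Rescaling} replaces $f$ by $f(\rho x,\rho^2t)$, $h$ by $\rho^2h(\cdot/\rho)$ and $v$ by $\rho v$. \emph{Slicing} along an affine subspace $u+W$ of $\R^d$ restricts $h$ to it, and restricts $f$ to almost every plane $\{(x_0+y+tu,t):y\in W,\ t\in\R\}$.

Taylor's formula gives
\begin{equation}\label{taylor}
\tfrac16|\zeta_v|^2\le\delta_v-\min_u\delta_u\le|\zeta_v|^2,\qquad
|\delta_{v'}|+|\zeta_{v'}|^2\lesssim|\delta_v|+|\zeta_v|^2+|v-v'|^2.
\end{equation}
Fix a real $\beta\in C_c^\infty(-2C_0,2C_0)$ equal to $1$ on $[-C_0,C_0]$, and define
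$$Q_{\rho,v}=\beta(\rho^2\delta_v),\qquad S_{\rho,v}=\beta(\rho^2|\zeta_v|^2/16),\qquad M_{\rho,v}=Q_{\rho,v}S_{\rho,v}.$$
The operator $Q_{\rho,v}$ acts on each line of direction $(v,1)$ separately, so it commutes with slicing. On $\A_h$ it agrees with $M_{\rho,v}$. By \eqref{taylor} we can fix a large $C_0$, and then a large dyadic $K_0$, such that the following holds whenever $v,v',v''$ lie in a cube of side $1/\rho$ and $\rho'\ge K_0\rho$.
\begin{itemize}
\item[(N1)] $M_{\rho,v}=1$ near $\supp M_{\rho',v'}$.
\item[(N2)] The infimum of $\delta_{v''}$ on $\Gamma\cap\supp(1-Q_{\rho,v})$ exceeds its supremum on $\supp M_{\rho',v'}$.
\end{itemize}

Given $A\ge d+3$, choose an even function $k\approx\langle z\rangle^{-A}$ of integral $1$ with spectrum in the unit ball. For a weight $w>0$ and $s>0$ put
$$k_{\rho,v}(x,t)=\rho^{-d-2}k\Big(\frac{x-tv}\rho,\frac t{\rho^2}\Big),\qquad[w]_{\rho,v}=(w^s*k_{\rho,v})^{1/s}.$$
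If $\rho\le\rho'$ and $|v-v'|\lesssim1/\rho$, then $k_{\rho,v}\approx k_{\rho,v'}$ and $k_{\rho,v}*k_{\rho',v'}\approx k_{\rho',v'}$. The index $\rho$ is omitted when it equals $1$. For any kernel $\varkappa\ge0$, H\"older's inequality gives
\begin{equation}\label{holder}
(|f|^p*\varkappa)^{2/p}\le(w^s*\varkappa)^{1/s}\,\Big(\frac{|f|^2}w*\varkappa\Big),\qquad\frac1p=\frac12+\frac1{2s}.
\end{equation}

\begin{lm}\label{jensen}
Let $\sigma>0$. For $a\in H^\infty$,
\begin{equation}\label{one}
|a(i)|^\sigma+|(\beta a)(0)|^\sigma\lesssim\int_\R|a(t)|^\sigma\langle t\rangle^{-A}dt,
\end{equation}
where $\beta$ acts as a Fourier multiplier. For $f\in\A_h$, and for $F$ equal to either $f$ or $Q_{\rho,v}f$,
\begin{equation}\label{mean}
|Q_{\rho,v}f|^\sigma\lesssim|F|^\sigma*k_{\rho,v},\qquad\int\frac{|Q_{\rho,v}f|^2}{[w]_{\rho,v}}\lesssim\int\frac{|F|^2}w.
\end{equation}
\end{lm}
\begin{proof}
The bound for $a(i)$ is Poisson majorization of $|a(t)(t+i)^{-j}|^\sigma$ with $j$ large. The function $\beta a$ is the convolution of $a(\cdot+i)$ with a Schwartz function, so \eqref{one} follows. For $F=Q_{\rho,v}f$, the first part of \eqref{mean} is the standard mean value inequality for functions with spectrum in a box. Combining it with \eqref{one} on lines gives the case $F=f$. The second part follows from \eqref{holder}.
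\end{proof}

\begin{prop}\label{bessel}
Let $s,\epsilon>0$, and let $V$ be a $1$-separated subset of a cube of side $N\ge1$ in $\R^d$. Then for all $f\in\A_h$ and all weights $w$,
$$\sum_{v\in V}\int\frac{|Q_vf|^2}{[w]_v}\lesssim N^\epsilon\int\frac{|f|^2}w.$$
\end{prop}

By rescaling and splitting $V$, the same bound then holds for $Q_{\rho,v}$ and $[w]_{\rho,v}$ when $V$ is $c/\rho$-separated and has diameter $O(N/\rho)$.

\begin{proof}
We use induction on $d$. The case $d=0$ is \eqref{mean}, which also gives the inequality with $N^d$ in place of $N^\epsilon$. Suppose that it holds with $N^\alpha$, $\alpha>0$, for all $s$ and $A$. It suffices to deduce the same for every exponent larger than $\alpha'=\alpha(d+2)/(d+2+\alpha)$. Fix $s$ and let $1/p=1/2+1/(4s)$.

\textbf{Step 1.} Let $v_*$ belong to the cube and put $\omega=\langle((x-tv_*)/N,t)\rangle^{-A/p}$. We claim that
\begin{equation}\label{local}
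\sum_{v\in V}\|\omega Q_vf\|_p^2\lesssim N^{\alpha'+\epsilon}\|\omega f\|_p^2.
\end{equation}
Powers of $\omega$ can be moved across convolutions with $k_{\rho,v}$ when $\rho\le1$ and $|v-v_*|\lesssim N$, at the cost of lowering the decay exponent. This is harmless, since the hypotheses hold for every decay exponent. Assume $\|\omega f\|_p=1$, choose a positive $g\ge|\omega f|^{p/2}$ with $\|g\|_2\le2$, and put $w=g^{1/s}\omega^{-2}$. Then $\int|f|^2/w\le1$.

Let $K=K_0N^{\alpha/(d+2+\alpha)}$. Cover $V$ by cubes of a grid of side $K$, and label each by its lowest corner $u$. With $f_u=Q_{1/K,u}f$ and $g_u=g*k_{1/K,u}$, our assumption gives
\begin{equation}\label{coarse}
\sum_u\int|\omega f_u|^2g_u^{-1/s}\lesssim(N/K)^\alpha\lesssim N^{\alpha'}.
\end{equation}
Put $g_u^\sharp(x,t)=\sup_yg_u(x+y,t)\langle y\rangle^{-d}$. The spectrum of $g_u$ lies in $\{|\eta'|\le K,\ |\eta_n+u\cdot\eta'|\le K^2\}$. Splitting it at $|\eta'|=1$ and using the mean value inequality in $x$, we find
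$$\|g_u^\sharp\|_2^2\lesssim1+K^d\int_{W_u}|\widehat g|^2,\qquad W_u=\{|\eta'|\ge1,\ |\eta_n+u\cdot\eta'|\le K^2\}.$$
Call $u$ good if the last integral is at most $K^{-d}$, and bad otherwise.

For $v$ in the cube of a good $u$, (N1) gives $Q_vf=Q_vS_vf_u$. By \eqref{mean} and H\"older's inequality,
$$\|\omega Q_vf\|_p^2\lesssim\|\omega S_vf_u\|_p^2\lesssim\int|S_vf_u|^2\omega^2(g_u^\sharp)^{-1/s}.$$
The points $\nabla h(v)$ are separated, so Bessel's inequality bounds $\sum_v|S_vf_u|^2$ by the convolution in $x$ of $|f_u|^2$ with a rapidly decreasing function. A shift of $x$ by $y$ changes $\omega^2(g_u^\sharp)^{-1/s}$ by a factor $O(\langle y\rangle^C)$. Hence \eqref{coarse} bounds the contribution of all good cubes.

Given any set of bad $u$, averaging against $|\widehat g|^2$ produces an $\eta$ that lies in $W_u$ for a proportion at least $K^{-d}/4$ of them. By repetition, all bad $u$ lie in $O(K^d\log2N)$ slabs of width $2K^2$. Thus each remaining $v$ is within $1/4$ of one of $O(K^{d+2}\log2N)$ hyperplanes. Fix one hyperplane, and let $v'$ be the projection of $v$ onto it. These projections are $1/2$-separated, and $Q_vf=Q_vQ_{1/K_0,v'}f$. Slicing and the induction on $d$ give
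$$\sum_{v'}\int|\omega Q_{1/K_0,v'}f|^2(g*\varkappa_{v'})^{-1/s}\lesssim N^{\epsilon/2},$$
where $\varkappa_{v'}$ is the kernel of the slice, viewed as a probability measure on $\R^n$. Since $\|g*\varkappa_{v'}\|_2\le2$, \eqref{mean} and H\"older's inequality show that this hyperplane contributes $O(N^{\epsilon/2})$ to \eqref{local}. As $K^{d+2}\approx N^{\alpha'}$, the claim follows.

\textbf{Step 2.} We now iterate \eqref{local}, using it only with $N$ equal to a fixed large integer $K\ge K_0$. Enclose $V$ in a cube of side $K^J$, with $J\ge1$ minimal. Let $V_0=V$, and for $1\le j\le J$ let $V_j$ consist of the lowest corners of the $K$-adic subcubes of side $K^j$ that meet $V$. These sets form a tree. Put $f_v=Q_{K^{-j},v}f$ for $v\in V_j$, except that $f_v=f$ at the root.

For $u\in V_{j+1}$ and $\rho=K^{-j}$, let $\omega_u$ be the multiple of $\langle((x-tu)/(K\rho),t/\rho^2)\rangle^{-A}$ with integral $1$. By (N1) and a rescaled and translated \eqref{local},
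$$\sum_{v\text{ child of }u}(|f_v|^p*\omega_u)^{2/p}\lesssim K^{\alpha'+\epsilon}(|f_u|^p*\omega_u)^{2/p}.$$
For $v$ with parent $u$ put
$$I_v=\int(|f_v|^p*\omega_u)^{2/p}(w^{2s}*\omega_u)^{-1/(2s)}.$$
We have $\omega_u*\omega_v\approx\omega_v$ uniformly in $K$. Thus \eqref{holder}, with $2s$ for $s$, bounds the sum of $I_{v'}$ over the children of $v$ by $CK^{\alpha'+\epsilon}I_v$. At the root the same holds with $\int|f|^2/w$ in place of $I_v$. For $v\in V_0$, $\omega_u$ and $k_v$ are comparable up to a constant depending on $K$. By \eqref{mean}, the proposition therefore holds for $2s$ with constant $C_K(CK^{\alpha'+\epsilon})^J$. It remains to choose $K$ with $C\le K^\epsilon$.
\end{proof}

\section{Removing the loss}\label{s3}
Let $V=v_*+\{0,\dots,N-1\}^d$ with $N$ dyadic, and let $\E$ denote the average over $v\in V$. For dyadic $1\le\ell\le N$, let $v_\ell$ be the lowest point of the dyadic subcube of $V$ of side $\ell$ that contains $v$. Let $\Pi_{v,L}$ be the Fourier projection onto $\{|\eta_n+v\cdot\eta'|\le L|\eta'|_\infty\}$. This set is a union of $2d$ polyhedral cones with boundedly many faces, so the projections are uniformly bounded on $L^r$, $1<r<\infty$. Finally, let $\Delta(\eta')$ be a smooth multiplier equal to $1$ for $|\eta'|\le1$ and to $0$ for $|\eta'|\ge2$.

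\begin{lm}\label{avg}
Let $1\le\ell\le L\le L'\le N$, with $\ell$ and $L'$ dyadic.
\begin{enumerate}
\item If $u_v\in L^2$ depends only on $v_{L'}$, then $\E\|\Pi_{v_\ell,CL}u_v\|_2^2\lesssim(L/L')\,\E\|u_v\|_2^2$.
\item If $L$ is dyadic, then, with the supremum taken over dyadic $\rho$,
$$\E\big\|\sup_\rho|g*(k_{\rho,v_\ell}-k_{\rho,v_L})|\big\|_2^2\lesssim(L/N)^{1/2}\|g\|_2^2.$$
\end{enumerate}
\end{lm}
\begin{proof}
For fixed $\eta\ne0$, the symbol of $\Pi_{v_\ell,CL}$ is nonzero for a proportion $O(L/L')$ of the points of a cube of side $L'$. This gives (1).

For (2), split $g$ with $\Pi_{v_L,C\sqrt{LN}}$. The projected part is handled by (1) and the parabolic maximal theorem. On the spectrum of the other part, $a=|\eta_n+v_L\cdot\eta'|$ is comparable to $|\eta_n+v_\ell\cdot\eta'|$. There the difference of the two symbols is $O(\rho^2a\sqrt{L/N})$, and it vanishes unless $\rho^2a\lesssim1$. Bound the supremum by the square sum and apply Plancherel's theorem.
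\end{proof}

The next lemma is a weak form of the lossless decoupling theorem of Z. Wan and K. Yang \cite{WY}, whose proof also uses overlaps of Fourier projections. We deduce it from \cite{BD} in order to have uniformity in $h$. The intermediate inequality \eqref{ciw} is essentially that of \cite{CIW}, and splitting a square function into high and low frequencies is the method of \cite{GMW}. We write $M'_v=M_{1/4,v}$.

\begin{lm}\label{lin}
If $q<2$ is close to $2$, then $\E\|M'_v\varphi\|_q^q\lesssim N^{-dq/2}\|\varphi\|_q^q$ for all $\varphi\in L^q$.
\end{lm}
\begin{proof}
Let $2s=d+2$ and $1/p=1/2+1/(2s)$, so that $p'=2(d+2)/d$. Let $U$ be a $1$-separated subset of a cube of side $K$, and suppose $\epsilon_0K^2\le1$. On this cube $h$ and $\nabla h$ are within $O(1)$ of a quadratic polynomial and its gradient. After an affine change of variables, the supports of the $M_u$, $u\in U$, therefore lie in boundedly overlapping caps of width $O(K^{-1})$ in the $O(K^{-2})$-neighborhood of the truncated paraboloid. For functions $F_u$ with spectra in such caps, \cite[Theorem 1.1]{BD} states that $\|\sum F_u\|_{p'}\lesssim K^\epsilon(\sum\|F_u\|_{p'}^2)^{1/2}$. By duality,
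$$\sum_u\|M_u\varphi\|_p^2\lesssim K^{2\epsilon}\|\varphi\|_p^2.$$
Tile $\R^n$ by translates of the box to which the weight $\omega$ of \eqref{local} is adapted, and apply this to the restrictions of $\varphi$ to their $K^\epsilon$-dilates. The rapid decay of the kernels and Minkowski's inequality give \eqref{local} for the operators $M_u$, with constant $O(K^{C\epsilon})$.

Step 2 above used only \eqref{local}, (N1) and the mean value inequality for functions with spectrum in a box. Thus, given $\epsilon>0$, if $\epsilon_0$ is small enough then
\begin{equation}\label{ciw}
\sum_{u\in U}\int\frac{|M_u\varphi|^2}{[w]_u}\lesssim J^\epsilon\int\frac{|\varphi|^2}w
\end{equation}
for all bounded $\varphi$ and all $1$-separated $U$ in a cube of any side $J\ge1$.

Let $r/2$ be the exponent conjugate to $2s$. Fix $N_0$, and let $D<\infty$ be the least constant such that, for all cubes $V$ with $N\le N_0$,
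$$\|F\|_r^2\le DN^d(\E\|a_v\|_r^r)^{2/r},\qquad F=\sum_{v\in V}M'_va_v.$$
By duality and interpolation with Plancherel's theorem, it suffices to bound $D$ independently of $N_0$. Normalize $N^d(\E\|a_v\|_r^r)^{2/r}=1$. Let $J$ be a large power of $4$. If $N<4K_0J$, then $\|F\|_r^2\le C_J$. Otherwise let $\ell=N/J$ and $F_u=\sum_{v_\ell=u}M'_va_v$, so that $F_u=M_{1/\ell,u}F_u$. Take $w$ proportional to $|F|^{r-2}$ with $\|w\|_{2s}=1$. The Cauchy--Schwarz inequality and \eqref{ciw}, rescaled and applied to $wF$, give
$$\|F\|_r^2=\int|F|^2w\lesssim J^\epsilon\sum_u\int|F_u|^2[w]_{1/\ell,u}.$$

Only pairs with $|v-v'|\lesssim1$ contribute to $\Delta(|F_u|^2)$. Hence $\sum_u\|\Delta(|F_u|^2)\|_{r/2}\lesssim1$, and this part contributes $O(J^\epsilon)$. By \eqref{taylor}, $\delta_v\ge-C$ on the support of every $M'_{v'}$, while $\delta_v\le C$ on that of $M'_v$. Consequently $|\eta_n+u\cdot\eta'|\lesssim\ell|\eta'|+1$ on the spectrum of $|F_u|^2$, and $\Pi_{u,C\ell}$ fixes $(1-\Delta)(|F_u|^2)$. By the definition of $D$ and H\"older's inequality, this part contributes at most
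$$CJ^\epsilon D\big(\E\|\Pi_{v_\ell,C\ell}[w]_{1/\ell,v_\ell}\|_{2s}^{2s}\big)^{1/(2s)}.$$
Let $L=N/\sqrt J$. Replacing $[w]_{1/\ell,v_\ell}$ by $[w]_{1/\ell,v_L}$ changes the last factor by $O(J^{-c})$, by Lemma \ref{avg}(2) for $w^s$ and the inequality $|a^{1/s}-b^{1/s}|\le|a-b|^{1/s}$. After the replacement, the factor is $O(J^{-c})$ by Lemma \ref{avg}(1), interpolated with the bound on $L^{4s}$. Here $c>0$ depends only on $d$. Take $\epsilon=c/2$, and fix $\epsilon_0$ accordingly for all dimensions up to $d$. Then $D\le C_J+CJ^{-c/2}D$, and a large $J$ finishes the proof.
\end{proof}

\begin{prop}\label{box}
Let $V=v_*+\prod_{j=1}^d\{0,\dots,N_j-1\}$, where the $N_j\ge1$ are powers of $4K_0$. Let $m\ge1$, $\epsilon>0$, $0<\kappa\le1$, $f\in\A_h$ and $0\le g\in L^2\cap L^\infty$. There are functions $e_v\ge0$ with $\E\|e_v\|_2^2\lesssim\kappa\|g\|_2^2$ such that
$$\sum_{v\in V}\int\frac{|Q_vf|^2}{(1+g*k_v+e_v)^{m+d}}\lesssim\kappa^{-\epsilon}\int\frac{|f|^2}{(1+g)^m}.$$
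The constants do not depend on $\kappa$ or on the $N_j$.
\end{prop}
\begin{proof}
In the first three steps all $N_j$ equal $N$, and we obtain the exponent $m+1$ in place of $m+d$. By \eqref{mean} and Plancherel's theorem we may assume $N>1$ and $g\ne0$. Put $\Lambda=\|g\|_2^2$ and normalize $\int|f|^2(1+g)^{-m}=N^d\Lambda$. Fix $q<2$ close to $2$.

\textbf{Step 1.} Let $g_v^*$ be the supremum of $g*k_{\rho,v}$ over dyadic $\rho\le1$, and let $\mathcal H_v$ be the Hilbert transform in the direction $(v,1)$. Put
$$u_v=\tfrac m2\log(1+g_v^*),\qquad Z_v=u_v+i\mathcal H_vu_v,\qquad G_v=e^{-Z_v}.$$
Both $G_v$ and $1/G_v$ belong to $H^\infty$ on almost every line of direction $(v,1)$. For dyadic $\ell\le L\le N$,
\begin{equation}\label{Z}
\E\|Z_{v_\ell}-Z_{v_L}\|_2^2\lesssim(L/N)^{1/4}\Lambda.
\end{equation}
Indeed, take a dyadic $L'\approx\sqrt{LN}$ in $[L,N]$. Lemma \ref{avg}(2) allows us to replace both $u_{v_\ell}$ and $u_{v_L}$ by $u_{v_{L'}}$. Then Lemma \ref{avg}(1) applies, because $\mathcal H_{v_\ell}-\mathcal H_{v_L}$ vanishes on the kernel of $\Pi_{v_L,CL}$.

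Let $L>1$ run through the powers of $4K_0$ up to $N$, and write $\ell=L/(4K_0)$. By (N2), $M'_v$ annihilates the product of $f-Q_{1/L,v_L}f$ with either $G_{v_\ell}$ or $G_{v_L}$. Therefore
$$M'_v(fG_v)=M'_v(fG_{v_*})+\sum_LM'_v\varphi^L_v,\qquad\varphi_v^L=(Q_{1/L,v_L}f)(G_{v_\ell}-G_{v_L}).$$
Since $g_{v_*}^*\ge g$, Plancherel's theorem gives $\E\|M'_v(fG_{v_*})\|_2^2\lesssim\Lambda$. Next,
$$|\varphi_v^L|\lesssim F_v^L\min(1,|Z_{v_\ell}-Z_{v_L}|),\qquad F_v^L=\frac{|Q_{1/L,v_L}f|}{(1+g*k_{1/L,v_L})^{m/2}}.$$
Proposition \ref{bessel} with $s=1/m$ gives $\E\|F_v^L\|_2^2\lesssim L^d(N/L)^{\epsilon'}\Lambda$ for any $\epsilon'>0$. The function $\varphi_v^L$ depends only on $v_\ell$, so Lemma \ref{lin} applies on each cube of side $\ell$. With H\"older's inequality and \eqref{Z},
$$(\E\|M'_v\varphi_v^L\|_q^q)^{1/q}\lesssim L^{-d/2}(\E\|\varphi_v^L\|_q^q)^{1/q}\lesssim(L/N)^{\frac14(\frac1q-\frac12)-\frac{\epsilon'}2}\Lambda^{1/q}.$$
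For small $\epsilon'$, the sum over $L$ is $O(\Lambda^{1/q})$.

\textbf{Step 2.} We pass from $M'_v$ to $Q'_v=Q_{1/2,v}$. Let $\tilde f=Q_{1/4,v}f$, let $\gamma_v$ be the image of $G_v$ under the multiplier $\beta((\eta_n+v\cdot\eta')/16)$, and let $\gamma'_v=(1-\Delta)\gamma_v$. Analyticity on lines gives $Q'_v(fG_v)=Q'_v(\tilde f\gamma_v)$. On the spectrum of $\tilde f\,\Delta\gamma_v$ we have $|\zeta_v|\le\sqrt{192C_0}+2<16\sqrt{C_0}$, so $M'_v$ fixes $Q'_v(\tilde f\,\Delta\gamma_v)$. Hence
$$Q'_v(fG_v)=Q'_vM'_v(fG_v)+(1-M'_v)Q'_v(\tilde f\gamma'_v).$$
We have $\|\gamma'_v\|_2\lesssim\|\Pi_{v,C}(G_v-1)\|_2$. Comparing $G_v$ with $G_{v_L}$ for $L\approx\sqrt N$, we obtain $\E\|\gamma'_v\|_2^2\lesssim N^{-1/8}\Lambda$ from \eqref{Z} and Lemma \ref{avg}(1).

The function $\vartheta_v=(1+g*k_v)^{m/2}|\gamma'_v|$ is uniformly bounded, because $|G_v|\le(1+g*k_v)^{-m/2}$ and this majorant varies at most polynomially in the coordinates $(x-tv,t)$. Separating the set where $g*k_v>\lambda$, with $\lambda=N^{1/(16m)}$, gives
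$$\E\|\vartheta_v\|_2^2\lesssim(\lambda^mN^{-1/8}+\lambda^{-2})\Lambda\lesssim N^{-c}\Lambda.$$
As in Step 1, H\"older's inequality and Proposition \ref{bessel} now yield $\E\|\tilde f\gamma'_v\|_q^q\lesssim\Lambda$. Altogether there are $a_v,b_v\ge0$ with
$$|Q'_v(fG_v)|\le a_v+b_v,\qquad\E\|a_v\|_2^2+\E\|b_v\|_q^q\lesssim\Lambda.$$

\textbf{Step 3.} Analyticity on lines also gives $Q_vf=Q_v(G_v^{-1}Q'_v(fG_v))$. Apply \eqref{one} and \eqref{mean} with $\sigma=1/(m+1)$, and then H\"older's inequality. This gives
$$|Q_vf|\lesssim\big((1+g_v^*)^{1/2}*k_v\big)^m\big((a_v+b_v)*k_v\big)\lesssim(1+g*k_v)^{m/2}\big((a_v+b_v)*k_v\big).$$
For the last step, Kolmogorov's inequality for the maximal function bounds the mean of $(g_v^*)^{1/2}$ over the unit tube of direction $(v,1)$ at $z$ by $C(g*k_v(z))^{1/2}$. Here we use that $k_{\rho,v}\lesssim k_v$ off the unit tube at the origin when $\rho\le1$.

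Put $e_v=\kappa^{1/2}(b_v*k_v)^{q/2}$. Since $1+e_v\ge e_v^{2(2-q)/q}$,
$$\frac{(b_v*k_v)^2}{1+e_v}\le\kappa^{-(2-q)/q}(b_v*k_v)^q.$$
Taking $(2-q)/q\le\epsilon$ proves the case of a cube.

\textbf{Step 4.} In general, order the sides so that $N_1\ge\dots\ge N_d\ge N_{d+1}=1$, and let $V^j=V\cap(v_*+N_j\mathbb Z^d)$. We prove by induction on $j$ that
$$\sum_{u\in V^j}\int\frac{|Q_{1/N_j,u}f|^2}{(1+g_u)^{m+j-1}}\lesssim\kappa^{-j\epsilon}\int\frac{|f|^2}{(1+g)^m},\qquad g_u=g*k_{1/N_j,u}+e_u,$$
with bounded $e_u\ge0$ for which the mean of $\|e_u\|_2^2$ is $O(\kappa\|g\|_2^2)$. For $j=1$ this is \eqref{mean}, and if $N_{j+1}=N_j$ there is nothing to do.

Otherwise each $u\in V^j$ is the lowest point of a $j$-dimensional lattice cube in $V^{j+1}$, and these cubes partition $V^{j+1}$. Slice along the affine span of such a cube and rescale by $\rho=1/N_{j+1}$. On each slice apply the case of a cube to $Q_{1/N_j,u}f$ and $g_u$, and integrate over the slices. By (N1), we obtain the next inequality with $g_u*\varkappa_v+e'_v$ in place of $g_v$. Here $\varkappa_v$ is the kernel of the slice, and the mean of $\|e'_v\|_2^2$ is $O(\kappa\|g\|_2^2)$. By \eqref{mean} we may convolve this function with $k_{\rho,v}$. Since $k_{1/N_j,u}*\varkappa_v*k_{\rho,v}\lesssim k_{\rho,v}$, we can take $e_v=(e_u*\varkappa_v+e'_v)*k_{\rho,v}$. The case $j=d+1$ is the proposition.
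\end{proof}

From now on $A=d+3$, and we write
$$Pf(x,v)=f_{x,v}(i),\qquad Xg(x,v)=g*k_v(x,0).$$

\begin{cor}\label{plank}
Let $m,\epsilon,\kappa,f,g$ be as above, and let $D\subset\R^d$ be an ellipsoid containing a unit ball. There is a set $Z\subset\R^d\times D$ with $|Z|\lesssim\kappa|D|\|g\|_2^2$ such that
$$\int_{\{v\in D,\ Xg\le1\}\setminus Z}|Pf|^2\,dx\,dv\lesssim\kappa^{-\epsilon}\int\frac{|f|^2}{(1+g)^m}.$$
\end{cor}
\begin{proof}
For dyadic $\rho\le1$, enclose $D$ in a box of volume $O(\rho^{-d}|D|)$ whose sides are $\rho^{-1}$ times nonnegative powers of $4K_0$. Apply Proposition \ref{box}, rotated and rescaled, with $\kappa\rho^{d+1}$ for $\kappa$. Integrating over $v_*$ in a cube of side $1/\rho$ gives functions $e_{\rho,v}$ with $\int_D\|e_{\rho,v}\|_2^2dv\lesssim\kappa\rho|D|\|g\|_2^2$ and
$$\int_D\int\frac{|Q_{\rho,v}f|^2}{(1+g*k_{\rho,v}+e_{\rho,v})^{m+d}}\,dz\,dv\lesssim\rho^{-C}\kappa^{-\epsilon}\int\frac{|f|^2}{(1+g)^m}.$$
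Let $Z$ be the set where $e_{\rho,v}*k_v(x,0)>1$ for some $\rho$. Chebyshev's inequality gives the bound for $|Z|$.

Write $f=Q_vf+\sum_{\rho<1}(Q_{\rho,v}-Q_{2\rho,v})f$. The term indexed by $\rho$ has spectrum in $\{\delta_v\ge C_0/(4\rho^2)\}$, so its value at $i$ gains a factor $e^{-c/\rho^2}$ in \eqref{one}. Together with \eqref{mean}, this shows that for all $p,b>0$,
$$|Pf(x,v)|^2\lesssim\sum_\rho\rho^b\big(|Q_{\rho,v}f|^p*k_v(x,0)\big)^{2/p}.$$
Apply \eqref{holder} with $s=1/(m+d)$ and the weight in the preceding integral. The factor $w^s*k_v(x,0)$ is bounded on $\{Xg\le1\}\setminus Z$. Integrate, taking $b$ large.
\end{proof}

\section{The geometry of tubes}\label{s4}
A cylinder is a set $Y=\{(x_0+tv_0+y,t):y\in B,\ |t|\le1\}$, where $B$ is a centered ellipsoid containing the unit ball. When $B$ is the unit ball, we call it the tube $T(x_0,v_0)$. The dilate of $Y$ by $R$ about its center is denoted by $RY$. We use the standard fact that, for convex bodies,
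\begin{equation}\label{convex}
|Y\cap Y'|\ge\eta|Y|\quad\Longrightarrow\quad Y-Y\subset C\eta^{-1}(Y'-Y').
\end{equation}
The first assertion below is a form of Drury's X-ray estimate \cite{D}. The second is an inverse theorem in the spirit of Christ's work on quasiextremals \cite{C}.

\begin{lm}\label{inverse}
Let $g\ge0$ satisfy $|\{g>\lambda\}|\le\Lambda(1+\lambda)^{-d-2}$ for all $\lambda\ge0$. Then $|\{Xg>1\}|\lesssim\Lambda^2$. Moreover, for every large $L$ there are at most $L^C$ cylinders, of a common volume at most $L^C\Lambda$, such that $T(x,v)$ lies in one of them for all $(x,v)\in\{Xg>1\}$ outside a set of measure $O(\Lambda^2/L)$.
\end{lm}
\begin{proof}
For $E\subset\R^n$ let $J=\{t:(x+tv,t)\in E\}$. Since $|J|^{d+2}\lesssim\iint_{J^2}|t-t'|^d\,dt\,dt'$, a change of variables gives $\iint|J|^{d+2}dx\,dv\lesssim|E|^2$. Apply this to the level sets of $g$ and use Minkowski's inequality. For $R\ge1$, the mean of $g$ over $RT(x,v)$ then has norm $O(\Lambda^{2/(d+2)})$ in $L^{d+2}(dx\,dv)$. For $(g-L)_+$ there is an additional factor $1/L$. Summing over dyadic $R$ gives the first assertion. It also shows that, apart from a set of measure $O(\Lambda^2/L)$, the inequality $Xg>1$ implies
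$$|E\cap LT|\ge2L^{-2},\qquad E=\{g>0\}.$$

Let $0<\theta<1$. As long as some convex body of volume $\Lambda$ meets what remains of $E$ in measure greater than $\theta\Lambda$, remove that body. After at most $1/\theta$ steps we are left with a set $E_0$. We claim that
\begin{equation}\label{rest}
|\{(x,v):|E_0\cap LT(x,v)|\ge L^{-2}\}|\le L^C\theta^{1/(4n)}\Lambda^2.
\end{equation}
On $L^2(E_0)$, with functions extended by zero, define
$$U\varphi(z)=\int_{E_0}\int_{L^{-C}}^{L^C}\varphi(a+\sigma(z-a))\,\sigma^{n/2}\frac{d\sigma}\sigma\,da.$$
This operator is self-adjoint, and $U1\le L^C\Lambda$. In a tube $LT$ counted in \eqref{rest}, a proportion $L^{-C}$ of the parallel segments spend time at least $L^{-C}$ in $E_0$. On each such segment, the triples $t_0<t_1<t_2$ of such times with $t_1-t_0\ge L^{-C}$ have measure at least $L^{-C}$. Take the points at times $t_0,t_1$ as $a,z$, and let $\sigma=(t_2-t_0)/(t_1-t_0)$. This change of variables bounds the left side of \eqref{rest} by $L^C\langle U1,1\rangle$.

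By the spectral theorem and Jensen's inequality,
$$\langle U1,1\rangle^{2n}\le\Lambda^{2n-1}\langle U^{2n}1,1\rangle\le L^C\Lambda^{3n-1}\langle U^n1,1\rangle.$$
Starting at $a_0$ and dilating successively about $a_1,\dots,a_n$ leads to the point $a_n+\sum_j\sigma_j\cdots\sigma_n(a_{j-1}-a_j)$, which must lie in $E_0$. With the products $\sigma_j\cdots\sigma_n$ as variables,
$$\langle U^n1,1\rangle\le L^C\int_{E_0^{n+1}}\min\Big(1,\frac\Lambda{|\det(a_1-a_0,\dots,a_n-a_0)|}\Big)da_0\cdots da_n.$$

We use the following estimate of P. T. Gressman \cite{G}. If an absolutely continuous measure $\mu$ on $\R^n$ has mass at most $1$, and gives mass at most $\eta$ to each symmetric convex body of volume $2^nb$, then $\mu^n\{|\det|\le b\}\le n!\,\eta$. To prove it, assume at the cost of a factor $n$ that the first vector is the longest. Restrict $\mu$ to the ball of that radius, project along that vector, and use induction on $n$.

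For $\mu=\Lambda^{-1}1_{E_0-a_0}$ and $b=\theta^{-1/2}\Lambda$ we can take $\eta=C\theta^{1/2}$, by cutting each body into slices of volume at most $\Lambda$. Thus $\langle U^n1,1\rangle\le L^C\theta^{1/2}\Lambda^{n+1}$, and \eqref{rest} follows.

Choose $\theta=L^{-C'}$ so that the bound in \eqref{rest} is at most $\Lambda^2/L$. For each remaining tube, $LT$ meets one of the removed bodies in measure at least $\theta L^{-2}$. By \eqref{convex}, these tubes lie in at most $L^C$ convex bodies $Y'$ of volume at most $L^C\Lambda$. Suppose $T(x_0,v_0)\subset Y'$, and let $B'$ be the section $t=0$ of $Y'-Y'$. Then $B'$ contains the unit ball and $|B'|\lesssim|Y'|$. Every $T(x,v)\subset Y'$ has $x-x_0\in B'$ and $v-v_0\in2B'$. By John's theorem we can take an ellipsoid $B\supset4B'$ of comparable volume. Finally, enlarge these ellipsoids to a common volume.
\end{proof}

\begin{lm}\label{overlap}
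Let $\epsilon>0$ and let $R_0$ be large. From any family of at most $R_0$ cylinders of volume $\mathcal V$ one can select members $Y_i$, and numbers $R_0\le R_i\le R_0^{C_\epsilon}$, such that each member of the family lies in some $R_iY_i$ and
$$\sum_i1_{R_i^3Y_i}\le C_\epsilon R_0^{2\epsilon}+\Xi,\qquad\Xi\ge0,\quad\int\Xi\le\mathcal V/R_0.$$
\end{lm}
\begin{proof}
Call two members $R$-neighbors if each lies in the $R$-dilate of the other. An $R$-neighbor of an $R'$-neighbor is a $3RR'$-neighbor. Let $\mathcal N(Y,R)$ count the $R$-neighbors of $Y$, and let $b$ be a large dimensional constant. For each $Y$ there is an $R=R_0^{b^j}$, $0\le j\le1/\epsilon$, with $\mathcal N(Y,R^b)\le R_0^\epsilon\mathcal N(Y,R)$. Sort the family into $O_\epsilon(\log R_0)$ classes according to $R$ and the dyadic size of $\mathcal N(Y,R)$. In each class select a maximal subfamily whose sets of $R$-neighbors are disjoint, and put $R_i=R^3$. Maximality gives the covering property.

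Suppose that selected members $Y,Y'$ of one class satisfy $|R^9Y\cap R^9Y'|\ge R^{-3}\mathcal V$. By \eqref{convex}, all $R$-neighbors of $Y'$ are then $R^b$-neighbors of $Y$. For each $Y$ there are therefore at most $2R_0^\epsilon$ such $Y'$. Let $\Xi$ be the sum of the indicators of $R^9Y\cap R^9Y'$ over all other selected pairs from a common class. There are at most $R_0^2$ pairs, and the lemma follows.
\end{proof}

We can now prove the central estimate. Let $\Psi(u)=\min(u^{7/6},u^{1/2})$.

\begin{prop}\label{key}
Suppose that the Hessian of $h$ is everywhere within $\epsilon_0$ of the identity. If $f\in\A_h$ and $\int\Psi(|f|)\le\nu$, then
$$|\{(x,v)\in\R^{2d}:|Pf(x,v)|>\nu^{-1/2}\}|\lesssim\nu^2.$$
\end{prop}
\begin{proof}
Assume $f\ne0$ and let $m=4(d+2)$. For dyadic $\tau\le1$ put
$$g_\tau=\big((|f|/\tau)^{2/m}-1\big)_+,\qquad\Lambda=\nu\tau^{-7/6}.$$
Then $\int\Psi(|f|/\tau)\le\Lambda$. Hence $g_\tau$ satisfies the hypothesis of Lemma \ref{inverse}, $\|g_\tau\|_2^2\lesssim\Lambda$, and
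$$|f|^2(1+g_\tau)^{-m}=\min(|f|,\tau)^2,\qquad\int\min(|f|,\tau)^2\le\tau^2\Lambda.$$
The set $\{Xg_1>1\}$ has measure $O(\nu^2)$, and its complement is covered by the sets $E_\tau=\{Xg_\tau\le1<Xg_{\tau/2}\}$. We claim that for all $L,\lambda>0$,
\begin{equation}\label{level}
|E_\tau\cap\{|Pf|>\lambda\}|\lesssim\Lambda^2/L+L^{1/3}\tau^2\Lambda\lambda^{-2}.
\end{equation}
Optimizing in $L$ gives $\Lambda^{5/4}\tau^{3/2}\lambda^{-3/2}$. For $\lambda=\nu^{-1/2}$ this equals $\nu^2\tau^{1/24}$, and summing over $\tau$ proves the proposition.

Since $|E_\tau|\lesssim\Lambda^2$, we may assume in \eqref{level} that $L$ is large. Apply Lemma \ref{inverse} to $g_{\tau/2}$. Then apply Lemma \ref{overlap}, with $R_0=L^C$ larger than both the number of cylinders and $\mathcal V/\Lambda$, and with a fixed $\epsilon$ so small that $R_0^{2\epsilon}\le L^{1/6}$. If $Y_j$ is a selected cylinder with data $x_0,v_0,B$, let $\|\cdot\|$ be the Euclidean norm with unit ball $R_jB$, and set
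$$\chi_j(x,t)=\frac1{t+i}\exp\Big(-\frac{\pi i\|x-x_0-tv_0\|^2}{t+i}\Big),\qquad h_j(v)=h(v)+\tfrac12\|v-v_0\|^2.$$
The function $h_j$ is admissible. Restricting to lines shows that $f\chi_j\in\A_{h_j}$ and, with $P$ on the left taken relative to $h_j$,
$$|P(f\chi_j)|=\tfrac12e^{-\frac\pi2(\|x-x_0\|^2+\|v-v_0\|^2)}|Pf|.$$
If $T(x,v)\subset R_jY_j$, then $v\in D_j=v_0+2R_jB$, and the two moduli are comparable.

Also $|\chi_j|^2\le1_{R_j^3Y_j}+R_0^{-4}$, so Lemma \ref{overlap} gives
$$\sum_j\int\frac{|f\chi_j|^2}{(1+g_\tau)^m}\lesssim L^{1/6}\tau^2\Lambda+\tau^2\int\Xi\lesssim L^{1/6}\tau^2\Lambda.$$
Finally, $\sum_j|D_j|\le L^{C'}\Lambda$ for a dimensional $C'$. Apply Corollary \ref{plank} to each $f\chi_j$, $g_\tau$ and $D_j$, with $\kappa=L^{-C'-1}$ and with exponent $1/(6C'+6)$. The exceptional sets have total measure $O(\Lambda^2/L)$. Off them and the exceptional set of Lemma \ref{inverse}, the integral of $|Pf|^2$ over $E_\tau$ is $O(L^{1/3}\tau^2\Lambda)$. This proves \eqref{level}.
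\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{sharp}}\label{s5}
We first sum over all scales. Let $P_{\rho,v}=e^{-2\pi\rho^2\delta_v}$, and let $d\mu_\rho=\rho^{-2}dz\,dv$ on $\R^n\times\R^d$.

\begin{lm}\label{lorentz}
Let $h$ be as in Proposition \ref{key}, let $f\in\A_h$ be a Schwartz function, and put $F_\rho(z,v)=\rho^{d+2}|P_{\rho,v}f(z)|$. Then
$$\sum_{\rho\text{ dyadic}}\|F_\rho\|_{L^{4/3,1}(\mu_\rho)}\lesssim\|f\|_1.$$
\end{lm}
\begin{proof}
For dyadic $\nu$, let $\lambda_\nu(t)$ be the infimum of those $\lambda>0$ with $\int\Psi(|f(x,t)|/\lambda)dx\le\nu$. Since $\int_0^\infty\Psi(1/\lambda)d\lambda<\infty$,
$$\sum_\nu\nu\lambda_\nu(t)\lesssim\int_0^\infty\int\Psi(|f(x,t)|/\lambda)\,dx\,d\lambda\lesssim\|f(\cdot,t)\|_1.$$
Let $O_\nu\in H^1$ be the outer function with modulus $\nu\lambda_\nu(t)+\epsilon_\nu\langle t\rangle^{-2}$. For small $\epsilon_\nu>0$ we have $\sum_\nu\|O_\nu\|_1\lesssim\|f\|_1$.

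Given $t_0$ and $\rho$, the function
$$\tilde f(x,t)=\frac{\nu f(\rho x,t_0+\rho^2t)}{(t+i)^4O_\nu(t_0+\rho^2t)}$$
belongs to the rescaled class, and $\int\Psi(|\tilde f|)\le\pi\nu\rho^{-d}$. Rescaling preserves the measure $dx\,dv$. By Proposition \ref{key}, the decreasing rearrangement of $(x,v)\mapsto F_\rho(x,t_0,v)$, evaluated at $M_\nu=C(\nu\rho^{-d})^2$, is therefore at most
$$CM_\nu^{-3/4}\,y\,|O_\nu(t_0+iy)|,\qquad y=\rho^2.$$
In each time slice, split $F_\rho$ at these values of its rearrangement. The piece indexed by $\nu$ obeys the displayed bound and is supported, in each slice, on a set of measure at most $4M_\nu$. Since $L^{4/3,1}$ is normable and contains $L^{5/4}\cap L^2$,
$$\|F_\rho\|_{4/3,1}\lesssim\sum_\nu\|yO_\nu(\cdot+iy)\|_{L^{4/3,1}(dt/y)}\lesssim\sum_\nu\sum_{r\in\{5/4,2\}}y^{1-1/r}\|O_\nu(\cdot+iy)\|_r.$$
The last norms decrease in $y$. The sum over $\rho$ is thus bounded by the Hardy--Littlewood inequality $\int_0^\infty y^{-1/r}\|O(\cdot+iy)\|_r\,dy\lesssim\|O\|_{H^1}$, $r>1$, which can be checked on atoms.
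\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the Hahn--Banach theorem, it suffices to prove
\begin{equation}\label{goal}
|\widehat\phi(\widehat f)|\lesssim\|\Ha_\phi\|_{4,\infty}\|f\|_1,\qquad\widehat f\in C_c^\infty(2\Omega),
\end{equation}
where $\widehat\phi(\cdot)$ denotes the action of the distribution. A finite smooth partition of unity reduces this to the case where $\widehat f$ is supported near a given point of $\overline{2\Omega}$.

Consider a boundary point. After an affine change of variables it is the origin, and near it $2\Omega=\{\xi_n>\Phi(\xi')\}$, where $\Phi$ has Taylor polynomial $|\xi'|^2/2$. Multiplying the Taylor remainder by a cutoff at a small scale, we may assume that $\Phi$ is defined on $\R^d$ with Hessian as close to the identity as we wish. Then $h(v)=\sup_{\xi'}(-v\cdot\xi'-\Phi(\xi'))$ is as in Proposition \ref{key}, and $\min_v\delta_v=\xi_n-\Phi(\xi')$.

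By \eqref{taylor}, $\xi_n-\Phi(\xi')\approx\rho^{-2}$ on the parallelepiped
$$\theta_{\rho,v}=\{\rho|\zeta_v|_\infty\le(4d)^{-1/2},\ \tfrac12\le\rho^2\delta_v\le5\}.$$
We may assume that $\widehat f=\chi\widehat f$ for a fixed smooth cutoff $\chi$, supported so near the origin that each $\theta_{\rho,v}$ meeting its support lies in $2\Omega$. Fix a smooth $\varphi\ge0$, positive on $\{0\}\times[1,4]$, such that $\varphi_{\rho,v}=\varphi(\rho\zeta_v,\rho^2\delta_v)$ is supported in the interior of $\theta_{\rho,v}$. Put
$$\Sigma=\sum_{\rho\text{ dyadic}}\int\varphi_{\rho,v}e^{-2\pi\rho^2\delta_v}\rho^d\,dv,\qquad N_{\rho,v}=\chi\varphi_{\rho,v}/\Sigma.$$
At an interior point of $\Gamma$ only $O(1)$ values of $\rho$ contribute, with $v$ in a ball of radius $O(1/\rho)$. Hence $\Sigma\approx1$ there, and the derivatives of $N_{\rho,v}$ in the affine coordinates $(\rho\zeta_v,\rho^2\delta_v)$ are uniformly bounded. With $e_z(\xi)=e^{-2\pi iz\cdot\xi}$ we obtain
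$$\widehat\phi(\widehat f)=\sum_\rho\int\rho^{d+2}P_{\rho,v}f(z)\,b_\rho(z,v)\,d\mu_\rho,\qquad b_\rho(z,v)=\widehat\phi(N_{\rho,v}e_z).$$
By Lemma \ref{lorentz}, it remains to show that $\|b_\rho\|_{L^{4,\infty}(\mu_\rho)}\lesssim\|\Ha_\phi\|_{4,\infty}$.

Let $\theta=\theta_{\rho,v}$ meet $\supp\chi$, and let $\gamma$ be a bump of integral $2^n$ adapted to a small multiple of $\theta-\theta$. The function $N_{\rho,v}(\xi+\eta)\gamma(\xi-\eta)$ is $|\theta|^{-1}$ times a uniformly smooth bump inside $\frac12\theta\times\frac12\theta$. Expand it as $\sum c_{jl}u_j(\xi)u_l(\eta)$ in the orthonormal exponential basis $(u_j)_{j\in\mathbb Z^n}$ of $L^2(\frac12\theta)$. Then $|c_{jl}|\lesssim\langle(j,l)\rangle^{-3n}$ and, regarding $H=\Ha_\phi$ as an operator on $L^2(\Omega)$,
$$b_\rho(z,v)=\sum_{j,l}c_{jl}\big\langle H(u_le_z),\overline{u_je_z}\big\rangle.$$
The right side is defined for every bounded operator $H$, and is $O(\|H\|)$. Since $|\theta|\approx\rho^{-d-2}$, Plancherel's theorem gives, for $a\in L^2(\Omega)$,
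$$\int|\langle a,u_je_z\rangle|^2d\mu_\rho\lesssim\rho^d\iint_{2\xi\in\theta_{\rho,v}}|a(\xi)|^2\,d\xi\,dv\lesssim\|a\|_2^2.$$
Testing on rank one operators shows that $H\mapsto b_\rho$ is also bounded from $S^1$ to $L^1(\mu_\rho)$. Real interpolation gives the required bound from $S^{4,\infty}$ to $L^{4,\infty}(\mu_\rho)$.

Near an interior point, we use one fixed box and a bump $N$ with $N\widehat f=\widehat f$. The same expansion gives $|\widehat\phi(Ne_z)|\lesssim\|\Ha_\phi\|$, and hence \eqref{goal}.

Finally, $S^p\subset S^{4,\infty}$ for $p\le4$, and the failure for $p>4$ is \cite[Theorem 1.1]{B25}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We use the test functions of \cite{BrP,B25}, with sharper estimates. Norm limits of Hankel operators are Hankel operators \cite[Proposition 5.1]{CP}. Thus, as in \cite[Lemma 2.1]{B25}, the closed graph theorem provides a symbol of norm $O(\|\Ha_\phi\|_{\mathcal I})$ for each $\Ha_\phi\in\mathcal I$. If $\widehat\phi\in C_c^\infty(2\Omega)$, pairing this symbol with $\phi$ gives
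\begin{equation}\label{cg}
\|\phi\|_2^2\lesssim\|\Ha_\phi\|_{\mathcal I}\|\phi\|_1.
\end{equation}

Let $J$ be a large integer and $\epsilon=cJ^{-1/d}$. For small $c$, a compact part of the curved piece contains $J$ points at which the caps $D_j$ of $\Omega$ of depth $3\epsilon^2$ are disjoint. Let $\xi_j$ lie at distance $\epsilon^2$ from the $j$th point along the inner normal. Fix a nonzero Schwartz function $\varphi$ with $|\varphi|\le1$ and spectrum in $B(0,1/4)$, and put
$$\varphi_\epsilon=\varphi(\epsilon^2\cdot),\qquad\phi_j=e^{4\pi i\xi_j\cdot z}\varphi_\epsilon^2,\qquad\phi=\sum_j\phi_j.$$
Orthogonality gives $\|\phi\|_2^2\approx J\epsilon^{-2n}$, and
$$\|\phi\|_1\le\|\varphi_\epsilon\|_2\Big\|\sum_je^{4\pi i\xi_j\cdot z}\varphi_\epsilon\Big\|_2\lesssim J^{1/2}\epsilon^{-2n}.$$
By \eqref{cg}, $\|\Ha_\phi\|_{\mathcal I}\gtrsim J^{1/2}$.

The kernel of $\Ha_{\phi_j}$ is supported in $D_j\times D_j$, so $\|\Ha_\phi\|\le1$. Split this kernel by a smooth partition of unity at scale $\epsilon^2$ in one variable. There are $O(\epsilon^{-d})=O(J)$ nonzero pieces. Each is the restriction to $\Omega\times\Omega$ of $\epsilon^{-2n}$ times a smooth bump at scale $\epsilon^2$, so it has trace norm $O(1)$. Hence $\|\Ha_\phi\|_{S^1}\lesssim M$, where $M=J^2$.

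Let $\Theta(M)$ be the $\mathcal I$-norm of an orthogonal projection of rank $M$. Grouping the singular values in blocks of length $M$,
$$M^{1/4}\lesssim\|\Ha_\phi\|_{\mathcal I}\le\Theta(M)\sum_{j\ge0}s_{jM+1}(\Ha_\phi)\le\Theta(M)\big(\|\Ha_\phi\|+\|\Ha_\phi\|_{S^1}/M\big)\lesssim\Theta(M).$$
By monotonicity, $\Theta(M)\gtrsim M^{1/4}$ for every $M$. Each $H\in\mathcal I$ satisfies $s_M(H)\Theta(M)\le\|H\|_{\mathcal I}$, and therefore belongs to $S^{4,\infty}$.
\end{proof}

\end{document}
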